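\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\newcommand{\0}{\hat{0}}
\newcommand{\1}{\hat{1}}
\newcommand{\rank}{\rho}

\begin{document}

\title{The $cd$-index of manifolds: lower bounds, signs, and cones of flag vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karu proved that a regular cell decomposition of a sphere has a nonnegative
$cd$-index. This paper extends his theorem to all manifolds: each coefficient
is bounded below by an explicit linear form in the Betti numbers.
Limit manifolds attaining the bounds in a wide range are constructed.
They show that nonnegativity, which holds for triangulations of connected
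closed manifolds, fails for cell decompositions in every dimension above three.
The coefficients that are nonnegative for all connected closed manifolds are
determined in every odd dimension. All linear inequalities are found for face
and Betti numbers in every dimension, and for flag vectors in dimensions three
and five.
\end{abstract}

\section{Introduction}

This paper is about linear inequalities for flag vectors, and about how they
depend on the topology of a poset. The main examples are the face posets of
regular cell decompositions of closed manifolds.

Let $P$ be a finite graded poset of rank $n+1$, with bottom $\0$, top $\1$ and
rank function $\rank$. For $S\subseteq[1,n]$, the {\em flag number} $f_S$
counts the chains whose set of ranks is $S$. Take noncommuting variables $a$
and $b$, and put $c=a+b$, $d=ab+ba$ and $e=a-b$, so that $e^2=c^2-2d$.
The {\em $ab$-index} of $P$ is $\Psi_P=\sum_S f_Sv_S$, where the word $v_S$ of
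length $n$ has $b$ in the positions of $S$ and $e$ elsewhere. The poset is
{\em Eulerian} if $\sum_{x\le z\le y}(-1)^{\rank(z)}=0$ whenever $x<y$.
In that case $\Psi_P$ is a polynomial in $c$ and $d$, the {\em $cd$-index} of
Fine (see \cite{Bayer-Klapper}). A regular CW decomposition of a closed
$(n-1)$-manifold, with $\0$ and $\1$ adjoined, is a graded poset of rank
$n+1$. It is Eulerian when the dimension $n-1$ is odd.

All linear inequalities for flag vectors are known for two classes of posets.
Billera and Hetyei \cite{Billera-Hetyei} found them for arbitrary graded
posets. For spheres they say that the $cd$-index is nonnegative, by the work of
Stanley \cite{Stanley} and Karu \cite{Karu}. Eulerian posets lie between these
classes. Bayer and Hetyei \cite{BH1,BH2} described their cone of flag vectors
through rank seven, and Bayer \cite{Bayer-signs} determined which
$cd$-coefficients are nonnegative for all of them. She also raised the problem
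of finding the broadest natural class of Eulerian posets with nonnegative
$cd$-index.

Connected manifolds are the first candidate after spheres. (Disconnected ones
have negative coefficients for simple reasons; see \cite{Bayer-survey}.)
Novik \cite{Novik} proved that some coefficients are nonnegative for simplicial
manifolds of odd dimension. Juhnke-Kubitzke, Samper and Venturello \cite{JSV}
proved her conjecture that all of them are, and extended the $cd$-index and the
result to even dimensions; see also \cite{CGS}. In the simplicial case the flag
vector is determined by the $h$-vector, for which lower bounds in terms of
Betti numbers are available \cite{Novik-Swartz}. This approach does not apply
to general cell decompositions.

Part I gives lower bounds for arbitrary regular cell decompositions. Write a
$cd$-word as
\begin{equation}\label{word}
w=c^{\alpha_0}d\,c^{\alpha_1}d\cdots d\,c^{\alpha_m},
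\end{equation}
and put $\alpha(I)=\sum_{l\in I}\alpha_l$. Theorem~\ref{T_lower} says that the
coefficient of $w$, for $m\ge1$, is at least
\[
\sum_{I\subseteq[0,m-1]}u_{m+\alpha(I)},\qquad\mbox{where}\quad
u_i=\beta_{i-1}-\beta_{i-2}+\cdots+(-1)^{i-1}\beta_0
\]
and the $\beta_j$ are the reduced Betti numbers. For spheres this is Karu's
theorem.

Part II constructs sequences of manifolds that attain these bounds
asymptotically, including many cases where the bound is negative. Together the
two parts settle the sign problem (Theorem~\ref{T_signs}). In odd dimension,
the coefficient of $w$ is nonnegative for all connected closed manifolds
exactly when some $\alpha_l$ equals $1$, or when $m\le2$ and at most one
$\alpha_l$ is nonzero. Every other coefficient is unbounded below. The last
section also determines the cone of face and Betti numbers in every dimension,
and the cone of flag vectors in dimensions three and five. From dimension seven
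on we obtain only an inner and an outer bound for the latter cone.

\part{Lower bounds}

\section{The $cd$-index of a cell complex}

Fix a field $K$, in which all homology has its coefficients. The homology of a
poset is that of its order complex. A graded poset is {\em Gorenstein*} if each
open interval $(x,y)$ has the reduced homology of a sphere of dimension
$\rank(y)-\rank(x)-2$. Such a poset is Eulerian.

\begin{definition}{\em
Let $P$ be graded of rank $n+1$, and put $X=P\setminus\{\0,\1\}$. We call $P$ a
{\em Buchsbaum cell poset} if, for every $x\in X$, the interval $[\0,x]$ is
Gorenstein* and the reduced homology of $(x,\1)$ vanishes below degree
$n-\rank(x)-1$. The reduced Betti numbers of $X$ are denoted $\beta_j$.}
\end{definition}
The face poset of a regular CW decomposition of a closed manifold is a
Buchsbaum cell poset over every field, and so is its dual.

These posets need not be Eulerian, so we use the extension of the $cd$-index
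from \cite{Karu,Murai-Yanagawa}. For $x\in X$ let $\Psi_x$ be the $cd$-index of
$[\0,x]$. For an integer-valued function $\omega$ on $X$ put
\[
\Psi^r(\omega)=\sum_{\rank(x)\le r}\omega(x)\,\Psi_x\,b\,e^{r-\rank(x)}.
\]
A subset of $X$ is identified with its indicator function. Sorting chains by
their largest element gives $\Psi_P=e^n+\Psi^n(X)$.

A bar denotes the automorphism that exchanges $a$ and $b$. If
$\Xi=\Phi+\Upsilon b$ with $cd$-polynomials $\Phi$ and $\Upsilon$, then
\begin{equation}\label{basic}
\overline{\Xi}-\Xi=\Upsilon e,\qquad
\Xi e=(\Phi c+\Upsilon d)-(2\Phi+\Upsilon c)\,b .
\end{equation}
By the first equation, $\Phi=\Phi(\Xi)$ and $\Upsilon=\Upsilon(\Xi)$ are
determined by $\Xi$. Both maps commute with left multiplication by
$cd$-polynomials. Now let $\Xi_r=te^r+\Psi^r(\omega)$, with $t$ an integer.
Then $\Xi_r-\Xi_{r-1}e$ is a $cd$-polynomial times $b$. So every $\Xi_r$ has
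the form $\Phi+\Upsilon b$, and
\begin{equation}\label{step}
\Phi(\Xi_r)=\Phi(\Xi_{r-1})\,c+\Upsilon(\Xi_{r-1})\,d .
\end{equation}
We call $\Phi_P=\Phi(\Psi_P)$ the {\em $cd$-index} of $P$, and write
$[w]\Phi_P$ for the coefficient of $w$. If $P$ is Eulerian, then
$\Phi_P=\Psi_P$.

One more identity is needed. For $\rank(y)\le r$, counting the chains of
$(\0,y]$ gives $e^r+\Psi^r((\0,y])=\Psi_y\,a\,e^{r-\rank(y)}$. It follows that
\begin{equation}\label{bar}
\overline{\Psi^r(\omega)}=\omega^\vee(\0)\,e^r+\Psi^r(\omega^\vee),
\qquad
\omega^\vee(x)=\sum_{y\in X,\ y\ge x,\ \rank(y)\le r}(-1)^{r-\rank(y)}\omega(y).
\end{equation}

For a word $w$ as in (\ref{word}) and a sequence $u=(u_0,u_1,\ldots)$, define
\[
\langle w,u\rangle=\sum_{I\subseteq[0,m-1]}u_{m+\alpha(I)}.
\]
In particular $\langle c^r,u\rangle=u_0$. If $w$ has degree $r$, then the
indices that occur are at most $r-m-\alpha_m$, which is less than $r$ when
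$r\ge1$. Let $w'$ have degree $k$. Separate the sets $I$ according to whether
they contain $m-1$, and replace those that do by their complements. This gives
\begin{equation}\label{pairing}
\langle w'c,u\rangle=\langle w',u\rangle,\qquad
\langle w'd,u\rangle=\langle w',u'\rangle,
\quad\mbox{where } u'_i=u_{i+1}+u_{k+1-i}.
\end{equation}

\begin{theorem}\label{T_lower}
Let $P$ be a Buchsbaum cell poset of rank $n+1$. Put $u_0=1$ and
$u_i=\beta_{i-1}-\beta_{i-2}+\cdots+(-1)^{i-1}\beta_0$ for $i\ge1$. Then every
$cd$-word $w$ of degree $n$ satisfies
\[ [w]\Phi_P\ \ge\ \langle w,u\rangle . \]
\end{theorem}

The proof occupies the next two sections. It uses Karu's operations on sheaves
\cite{Karu}, in the form developed in \cite{Ehrenborg-Karu,Murai-Yanagawa}.
The dual sheaf and the generic surjection below come from those papers.
What is added here is that the surjection induces zero on intermediate
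homology. This makes it possible to follow the Betti numbers through the
recursion.

\section{Sheaves}

Extending $K$ does not change Betti numbers, so assume that $K$ is infinite.
A {\em sheaf} $F$ on $X$ consists of finite-dimensional vector spaces $F_x$ and
compatible restriction maps $F_y\to F_x$, $\xi\mapsto\xi|_x$, for $x\le y$.
For an order ideal $Y\subseteq X$, the sheaf $K_Y$ is constant with stalk $K$
on $Y$ and is zero elsewhere.

We recall the cellular complex (see
\cite{Karu,Ehrenborg-Karu,Murai-Yanagawa}). Because lower intervals are
Gorenstein*, there are nonzero incidence numbers $[y:z]$ for the covers in
$P\setminus\{\1\}$, with $[v:\0]=1$ for each atom $v$, such that
$\partial\xi=\sum_z[y:z]\,\xi|_z$ (for $\xi\in F_y$) makes
\[ C_i(F)=\bigoplus_{\rank(y)=i}F_y\qquad(i\ge1) \]
a chain complex. Keeping only the summands with $y\ge x$ gives a quotient
complex $C(F,x)$. Their homology groups are $H_i(F)$ and $H_i(F,x)$. For an
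order ideal $Y$ and $x\in Y$,
\begin{equation}\label{cellular}
H_i(K_Y)\cong H_{i-1}(Y),\qquad
H_i(K_Y,x)\cong\widetilde H_{i-\rank(x)-1}(Y_{>x}).
\end{equation}

\begin{definition}{\em
An {\em $r$-sheaf} is a sheaf $F$ that vanishes in ranks above $r$ and has
$H_i(F,x)=0$ for all $x\in X$ and $i\ne r$. For an $r$-sheaf $F$ and an integer
$t$, put $\Psi(F,t)=te^r+\Psi^r(\dim F)$, and define the sequence $u(F,t)$ by
\[ u_0=t,\qquad u_{i-1}+u_i=\dim H_i(F)\quad(i\ge 1). \]}
\end{definition}
The integer $t$ takes the place of the dimension of a stalk at $\0$. It may be
negative. By (\ref{cellular}), $K_X$ is an $n$-sheaf, $\Psi(K_X,1)=\Psi_P$, and
$u(K_X,1)$ is the sequence of Theorem~\ref{T_lower}.

The {\em dual} of an $s$-sheaf $G$ has stalks $G^\vee_x=H_s(G,x)^*$. Its
restriction maps are the transposes of the maps induced by the projections
$C(G,x)\to C(G,y)$ for $x\le y$.

\begin{lemma}\label{L_dual}
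Let $G$ be an $s$-sheaf, $s\ge1$, and put $t^\vee=u_s(G,t)$. Then $G^\vee$ is
an $s$-sheaf, $\Psi(G^\vee,t^\vee)=\overline{\Psi(G,t)}$, and
$u_i(G^\vee,t^\vee)=u_{s-i}(G,t)$ for $0\le i\le s$.
\end{lemma}
\begin{proof}
Let $E^j=\bigoplus_{\rank(y)=j}G_y^*\otimes K_{(\0,y]}$. The transpose of
$\partial$ makes these sheaves a complex whose stalk at $x$ is the dual of
$C(G,x)$. Hence
\[ 0\to E^1\to\cdots\to E^s\to G^\vee\to0 \]
is exact. So the homology of $G^\vee$ is that of the double complex
$C_i(E^j)$, with total degree $i+s-j$, and the same holds for the homology at
$x$.

The complex $C(K_{(\0,y]},x)$ is acyclic unless $y=x$, and then its homology
lies in degree $\rank(x)$. Thus $H_i(G^\vee,x)=0$ for $i\ne s$. The complex
$C(K_{(\0,y]})$ has homology $K$, in degree $1$. Thus
$H_i(G^\vee)\cong H_{s+1-i}(G)^*$, which gives the last assertion by induction
on $i$.

Finally, let $\omega=\dim G$. Taking Euler characteristics shows that
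$\dim G^\vee=\omega^\vee$ on $X$ and that $t^\vee=\omega^\vee(\0)+(-1)^st$.
Now apply (\ref{bar}).
\end{proof}

\begin{lemma}\label{L_onto}
Let $F$ be an $(s+1)$-sheaf, $s\ge1$, and let $G$ be obtained from $F$ by
replacing the stalks of rank $s+1$ by zero. Then $G$ is an $s$-sheaf, and
\begin{enumerate}
\item the map $\partial:C_{s+1}(F)\to C_s(F)$ has rank at least $\dim H_1(F)$;
\item there is a surjection $\gamma:G^\vee\to G$ that induces the zero map on
$H_i$ for $1<i<s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Truncation does not change homology below degree $s$, so $G$ is an $s$-sheaf.

Put $F_{\0}=H_1(F)$ and $C(F,\0)=C(F)$. For $\xi\in F_y$ let $\xi|_{\0}$ be the
class of $\xi|_v$, where $v\le y$ is an atom. This does not depend on $v$,
because all atoms have the same class in $H_1(K_{(\0,y]})$.

Fix $x\in X\cup\{\0\}$ of rank at most $s$. The space $F_x$ is spanned by the
restrictions from the covers of $x$. For $x\in X$ this says
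$H_{\rank(x)}(F,x)=0$, and for $x=\0$ it is clear. By iteration we can choose
vectors $\xi_j\in F_{y_j}$, with $y_j>x$ of rank $s+1$, whose restrictions to
$x$ form a basis of $F_x$. Since $K$ is infinite, there are scalars $\mu_z$,
indexed by the elements $z\ge x$ of rank $s$, for which all the sums
\[ \lambda_j=\sum_{x\le z<y_j}[y_j:z]\,\mu_z \]
are nonzero. The map $C_s(F,x)\to F_x$ that sends $\eta\in F_z$ to
$\mu_z\eta|_x$ takes $\partial\xi_j$ to $\lambda_j\xi_j|_x$. Hence the vectors
$\partial\xi_j$ are linearly independent in $C_s(F,x)$. The case $x=\0$ is
part~1.

For part 2, take any $y$ of rank $s+1$ and $\xi\in F_y$, and let $Y=(\0,y)$.
For $x\in X$, the boundary $\partial\xi$ gives an element of $H_s(G,x)$, which
is zero unless $x\in Y$. Evaluation on these elements is a map of sheaves
$G^\vee\to K_Y$. Compose it with the map $K_Y\to G$, $1\mapsto\xi|_x$, and call
the result $\gamma_\xi$. Since $Y$ has the homology of an $(s-1)$-sphere,
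$\gamma_\xi$ is zero on $H_i$ for $1<i<s$.

For the vectors $\xi_j$ chosen at a given $x\in X$, the sum
$\sum_j\gamma_{\xi_j}$ is surjective at $x$, because the $\partial\xi_j$ are
independent. Surjectivity at $x$ is therefore a nonempty Zariski open condition
on the linear span of all the maps $\gamma_\xi$. Take $\gamma$ in the
intersection of these finitely many open sets.
\end{proof}

\section{Proof of the lower bound}

Theorem~\ref{T_lower} is the case $(F,t)=(K_X,1)$ of the following statement.

\begin{proposition}
For every $r$-sheaf $F$, integer $t$, and $cd$-word $w$ of degree $r$,
\[ [w]\,\Phi(\Psi(F,t))\ \ge\ \langle w,u(F,t)\rangle . \]
\end{proposition}
\begin{proof}
We use induction on $r$. For $r\le1$ the $cd$-index is $tc^r$, and equality
holds. Let $r=s+1\ge2$, write $u=u(F,t)$, and take $G$ and $\gamma$ from
Lemma~\ref{L_onto}. By (\ref{step}),
\[ \Phi(\Psi(F,t))=\Phi(\Psi(G,t))\,c+\Upsilon(\Psi(G,t))\,d . \]
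We have $u_i(G,t)=u_i$ for $i<s$. So the inequality for words ending in $c$
follows from the induction hypothesis for $G$.

Let $D=\ker\gamma$. The stalks of $G$ and $G^\vee$ in rank $s$ have equal
dimensions, so $D$ vanishes there. The long exact sequence at each $x$ then
shows that $D$ is an $(s-1)$-sheaf. With $t^\vee=u_s(G,t)$,
Lemma~\ref{L_dual} gives
\[ \overline{\Psi(G,t)}-\Psi(G,t)=\Psi(D,t^\vee-t)\,e . \]
By (\ref{basic}), $\Upsilon(\Psi(G,t))=\Psi(D,t^\vee-t)$. This is a
$cd$-polynomial, so it equals $\Phi(\Psi(D,t^\vee-t))$. In view of
(\ref{pairing}) and the induction hypothesis for $D$, it remains to show that
\begin{equation}\label{goal}
u_i(D,t^\vee-t)\ \ge\ u_{i+1}+u_{s-i}
\qquad\mbox{for $i=0$ and for $1\le i\le s-2$.}
\end{equation}

Let $B$ be the rank of $\partial:C_{s+1}(F)\to C_s(F)$. Then
$\dim H_s(G)=\dim H_s(F)+B$, so $t^\vee=u_s+B$. By Lemma~\ref{L_onto},
$B\ge\dim H_1(F)=t+u_1$. This is (\ref{goal}) for $i=0$.

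For $1\le i\le s-2$ the map $\gamma$ is zero on $H_{i+1}$. So the sequence
\[
0\to H_{i+1}(G)\to H_i(D)\to H_i(G^\vee)\to H_i(G)\to\cdots\to H_1(G)\to0
\]
is exact. The alternating sum of its dimensions gives
\begin{align*}
u_i(D,t^\vee-t)&=\dim H_{i+1}(G)+u_i(G^\vee,t^\vee)-u_i(G,t)\\
&=(u_i+u_{i+1})+u_{s-i}-u_i .
\end{align*}
This is (\ref{goal}), with equality.
\end{proof}

\begin{corollary}\label{C_one}
Let $P$ be a Buchsbaum cell poset. If $\alpha_l=1$ for some $l<m$, then
$[w]\Phi_P\ge0$.
\end{corollary}
\begin{proof}
Pair each $I$ not containing $l$ with $I\cup\{l\}$. Each pair contributes a
term $u_i+u_{i+1}=\beta_i$ to $\langle w,u\rangle$.
\end{proof}

For Part II we need the coefficient of each Betti number in the bound.
For $j\ge0$ put
\[
\theta_j(w)=\sum_{I:\ m+\alpha(I)>j}(-1)^{m+\alpha(I)-j-1},\qquad
\varepsilon(w)=\sum_I(-1)^{m+\alpha(I)},
\]
where $I\subseteq[0,m-1]$. For $m\ge1$, Theorem~\ref{T_lower} reads
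$[w]\Phi_P\ge\sum_j\theta_j(w)\beta_j$, and $\theta_0(w)=-\varepsilon(w)$.

The number $\varepsilon(w)$ is $(-2)^m$ if $\alpha_0,\ldots,\alpha_{m-1}$ are
all even, and $0$ otherwise. Also $\Phi(e^k)$ is $e^k$ for $k$ even and
$e^{k-1}c$ for $k$ odd. Hence $\varepsilon(w)=[w]\Phi(e^k)$ when $w$ has degree
$k$.

Now let $w=w'dc^{\alpha}$, where $w'$ has degree $k$. From (\ref{pairing}) we
get
\begin{equation}\label{theta}
\theta_j(w)=\theta_{j-1}(w')+\theta_{k-j}(w')+(-1)^{k-j}\varepsilon(w')
\qquad(1\le j\le k).
\end{equation}
The indices $m+\alpha(I)$ are at most $k+2-m$. So $\theta_j(w)=0$ for $j>k$.
For $k\ge1$, the number $\theta_k(w)$ is $1$ if $w'=c^k$ and $0$ otherwise.

\part{Extremal manifolds}

\section{Split spheres}

Our manifolds are built as hypersurfaces in spheres. As with the limit posets
of \cite{Billera-Hetyei,BH1}, some cells are replicated so often that the
others become negligible. Here the copies must be arranged cyclically, so that
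the result is still a manifold.

\begin{definition}{\em
A {\em split sphere} of dimension $k\ge1$ is a regular CW $k$-sphere $S$ whose
open cells are partitioned into three sets $M$, $U$, $V$, as follows.
The unions of the cells in $U$ and in $V$ are open. The subcomplex $M$ is a
closed $(k-1)$-manifold, with a neighborhood $M\times(-1,1)$ whose positive
half lies in $U$ and whose negative half lies in $V$.}
\end{definition}
Thus $M\cup U$ and $M\cup V$ are manifolds with boundary $M$. Fix a continuous
function $\varphi$ on $S$ that is positive on $U$, negative on $V$, and equal
to the collar coordinate $\tau$ near $M$.

\begin{lemma}\label{L_side}
Let $S$ be a split sphere of dimension $k$, and put
$t=\sum_{y\in U}(-1)^{k-\dim y}$. Then
$\Upsilon(\Psi^{k+1}(U))=\Phi_M+(t-1)\Phi(e^k)$. The same holds with $V$ in
place of $U$.
\end{lemma}
\begin{proof}
Apply (\ref{bar}) with $r=k+1$ and $\omega=U$. In a manifold, the sum of
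$(-1)^{\operatorname{codim}y}$ over the cells $y\ge x$ is $1$ for an interior
cell $x$ and $0$ for a boundary cell. Using this in $M\cup U$ and in $M$ shows
that $\omega^\vee$ is the indicator function of $M\cup U$. Also
$\omega^\vee(\0)=t$. By (\ref{basic}),
\[ \Upsilon(\Psi^{k+1}(U))=te^k+\Psi^k(M)=\Psi_M+(t-1)e^k . \]
The left side is a $cd$-polynomial, so it is fixed by $\Phi$.
\end{proof}

The next lemma guarantees that the cells constructed below are regular.

\begin{lemma}\label{L_ball}
Let $D$ and $D'$ be closed balls, and let $A\subseteq\partial D$ be closed.
Collapsing each fiber $\{x\}\times D'$ with $x\in A$ to a point turns
$D\times D'$ into a ball, whose interior is the product of the interiors.
\end{lemma}
\begin{proof}
We may assume that $D$ is a Euclidean unit ball and $A\ne\emptyset$. The
function $\psi(x)=\min_{v\in A}(1-x\cdot v)$ is continuous,concave and nonnegative on $D$, and it vanishes exactly on $A$. The quotient is
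the convex body $\{(x,z):x\in D,\ |z|\le\psi(x)\}$.
\end{proof}

We define three operations on split spheres. In each case the new hypersurface
is locally flat and separates the two new open sets. It therefore has the
required collar neighborhood, by Brown's theorem \cite{Brown}.

\medskip\noindent{\bf The operations $\Sigma_U$ and $\Sigma_V$.}
View the suspension of $S$ as $S\times{\bf R}$ together with two points at
infinity. Keep the cells of $M\cup U$ at height zero. For each $y\in V$, take
the graphs $y^+$ and $y^-$ of $|\varphi|$ and $-|\varphi|$ over $y$, and the
region $y^0$ between them. What remains consists of two open cells, whose
closures are cones over $S$. The split sphere $\Sigma_US$ has dimension $k+1$
and parts
\begin{gather*}
M'=M\cup\{y^+,y^-:y\in V\},\\
U'=U\cup\{\mbox{the two cones}\},\qquad V'=\{y^0:y\in V\}.
\end{gather*}
Near $M$, the hypersurface $M'$ is the product of $M$ with two rays in a plane,
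and elsewhere it is a graph. So it is locally flat. The operation $\Sigma_V$ is
defined by exchanging the roles of $U$ and $V$.

\medskip\noindent{\bf The operation $\Gamma_L$, for $L\ge2$.}
View the join of $S$ and a circle as $S\times{\bf C}$ together with a circle at
infinity. In the region $|z|\ge|\varphi(x)|$ write
\[ z=(|\varphi(x)|+r)\exp(\sqrt{-1}\,\vartheta),\qquad 0\le r\le\infty . \]
The pair $(x,r)$ ranges over the cone $CS$. So this region is $CS$ times a
circle, with the circles over $M\times\{0\}$ collapsed. For $i$ modulo $2L$,
let $B_i$ be the closure of the graph of
\[
\vartheta_i(x,r)=\frac{\pi}{L}\left(i+\frac{(-1)^i}{2}\cdot
\frac{\varphi(x)}{|\varphi(x)|+r}\right).
\]
Each $B_i$ is a copy of $CS$ and contains $M$. Two of these balls meet only in
$M$ unless they are consecutive. The balls $B_i$ and $B_{i+1}$ meet in a copy
of $M\cup U$ for $i$ even, and in a copy of $M\cup V$ for $i$ odd. Let $R_i$ be
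the open region between them.

Over each $x\notin M$, the balls $B_i$ mark $L$ points on the boundary of the
disc $|z|\le|\varphi(x)|$. So a cell $y\in U\cup V$ gives rise to $L$ copies of
itself, $L$ cells $y\times\mbox{arc}$, and one cell $y\times\mbox{disc}$.
The split sphere $\Gamma_LS$ has dimension $k+2$ and parts
\begin{align*}
\widehat M&=B_1\cup\cdots\cup B_{2L},\\
\widehat U&=\{y\times\mbox{arc},\ y\times\mbox{disc}:y\in U\}
 \cup\{R_i:i\mbox{ odd}\},\\
\widehat V&=\{y\times\mbox{arc},\ y\times\mbox{disc}:y\in V\}
 \cup\{R_i:i\mbox{ even}\}.
\end{align*}
All closed cells are balls, by Lemma~\ref{L_ball}. Near $M$ the construction is
homogeneous in $(\tau,z)$, so $\widehat M$ is the product of $M$ with the cone
over a simple closed curve in a $2$-sphere. Near a copy of $U$ or $V$ it is a
product with a plane arc, and elsewhere it is a graph. So it is locally flat.

The cells of $\widehat M$ are those of $M$, then $L$ copies of each cell of
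$U\cup V$, and $2L$ cells of top dimension. The manifold $\widehat M$ is
connected, and giving the $B_i$ alternating orientations orients it. It is an
$L$-fold cyclic cover of the suspension of $S$, branched along $M$.

Let $w=w'dc^\alpha$ have degree $\dim S+2$, and let $w'$ have degree $j$.
Repeated use of (\ref{step}) gives
\begin{equation}\label{cover}
[w]\Phi_{\widehat M}
=L\,[w']\Upsilon(\Psi^{j+1}(U))+L\,[w']\Upsilon(\Psi^{j+1}(V))+\kappa,
\end{equation}
where $\kappa$ comes from the chains in $M$ and does not depend on $L$.

\section{Limit manifolds}

Write $H_j(U)$ for $H_j(M\cup U,M)$, which is computed from the cells of $U$,
and similarly for $V$. The symbol $\delta_{ij}$ is the Kronecker delta.

\begin{definition}{\em
Let $0\le p\le k-1$. A {\em family} of dimension $k$ and type $p$ is a sequence
of split $k$-spheres, together with numbers $g\to\infty$ (the {\em sizes}),
such that every cell of $V$ has dimension at least $k-p$, and
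\[
\dim H_j(U)=g\,\delta_{j,p+1}+o(g),\qquad
\dim H_j(V)=g\,\delta_{j,k-p}+o(g).
\]
The {\em height} of $y\in V$ is $h(y)=\dim y-(k-p)$.}
\end{definition}
The exact sequence of the pair $(S,M)$ gives
\begin{equation}\label{betti}
\beta_j(M)=g\,(\delta_{j,p}+\delta_{j,k-1-p})+o(g).
\end{equation}
Call the family {\em tight} for a word $w$ of degree $k$ if
\[ [w]\Phi_M=g\,(\theta_p(w)+\theta_{k-1-p}(w))+o(g). \]
Every family is tight for $c^k$.

The operation $\Sigma_U$ adds two cells to $U$ and shifts the chain complex of
$V$ up by one degree. So it takes a family of dimension $k$ and type $p$ to one
of dimension $k+1$ and type $p$. Likewise $\Sigma_V$ produces dimension $k+1$
and type $p+1$.

When applying $\Gamma_L$ to a family, we take $L$ to be at least the number of
chains of cells in $S$, and write simply $\Gamma$. The chain complex of
$\widehat U$ contains the direct sum of $L$ shifted copies of that of $U$, and
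it has only $O(L)$ further cells. The same holds for $\widehat V$. So $\Gamma$
produces a family of dimension $k+2$, type $p+1$ and size $Lg$. The constant
$\kappa$ in (\ref{cover}) is $o(Lg)$.

The starting point is the family $E(1,0)$ of $2g$-gons, in which $M$ is the set
of vertices and the edges belong alternately to $U$ and $V$. Define
\[ E(k,p)=\Sigma_U^{\,k-1-p}\,\Sigma_V^{\,p}\,E(1,0), \]
a family of dimension $k$ and type $p$. The edges of the polygon become $g$
{\em principal} cells of dimension $p+1$ in $U$, and $g$ principal cells of
dimension $k-p$ in $V$. The boundary of a principal cell $y$ lies in $M$ and
has two cells in each dimension, so $\Psi_y=c^{\dim y}$. There are only
$2(k-1)$ other cells in $U\cup V$. Each of them has larger dimension than the
principal cells on its side.

\medskip
Negative coefficients already occur here. For $n\ge5$, apply $\Gamma_L$ to
$E(n-2,0)$. The manifold $\widehat M$ has $f_1=2g$ vertices, $f_2=2g+Lg$ edges
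and $f_3=2g+2L$ two-dimensional cells. For any Buchsbaum cell poset,
(\ref{basic}) shows that the numbers $x_k=[c^kdc^{n-2-k}]\Phi_P$ satisfy
\begin{equation}\label{oned}
x_0=f_1-2,\qquad x_{k-1}+x_k=f_{k+1}-2 .
\end{equation}
Therefore
\[ [c^2dc^{n-4}]\Phi_{\widehat M}=f_3-f_2+f_1-2=2-(g-2)(L-2). \]
For example, $g=L=4$ and $n=6$ give a connected orientable $5$-manifold with
$8,24,16,16,24,8$ cells in dimensions $0,\ldots,5$, whose $cd$-index contains
the term $-2c^2dc^2$.

\medskip
To treat a general word we add one letter $d$ at a time. Lemma~\ref{L_side}
controls the first term of (\ref{cover}). The following notion controls the
second. Given a word $w$ and an integer $\sigma\ge0$, call a family
{\em $(w,\sigma)$-lean} if, for every $y\in V$, any prefix of $w$ that has
nonzero coefficient in $\Psi_y$ contains at most $h(y)+\sigma$ letters $d$.

\begin{lemma}\label{L_lean}
Suppose that a family of type $p$ is $(w,\sigma)$-lean. Then so is its image
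under $\Sigma_U$. So is its image under $\Gamma$, provided that $w$ has at most
$p+1+\sigma$ letters $d$. Moreover, $E(k,p)$ is $(w,0)$-lean for every $w$.
\end{lemma}
\begin{proof}
The cells $R_i\in\widehat V$ have height $p+1$, so the proviso covers them.
Any other cell $z$ of the new set $V$ is $y^0$, $y\times\mbox{arc}$ or
$y\times\mbox{disc}$, for an old cell $y\in V$. We use induction on $\dim z$.

Expand $\Psi_z$ and $\Psi_y$ according to the largest element of a chain.
The cells $z$ and $y$ have the same faces in the old hypersurface $M$.
Hence $\Psi_z-\Psi_y\,e^{\dim z-\dim y}$ is a linear combination of terms
$\Psi_x\,b\,e^j$, where $x$ is either an old cell of $V$ with $x\le y$, or a
cell of the new set $V$ with $x<z$. Applying $\Phi$, we obtain
\[ \Psi_z=\sum_x\Psi_xQ_x, \]
summed over such cells $x$, where $Q_x$ is a $cd$-polynomial of degree
$\dim z-\dim x$.

Measure the height of each cell in its own family, and put
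$\Delta=h(z)-h(x)\ge0$. The degree of $Q_x$ is $\Delta+1$ if $x$ is old and
$\Delta$ if $x$ is new. So a word in $Q_x$ has at most
$\lfloor(\Delta+1)/2\rfloor\le\Delta$ letters $d$. The bound for $x$ now gives
the bound for $z$.

In $\Sigma_V^{\,p}E(1,0)$ we have $h(y)=\dim y-1$, and a word of degree
$j\ge1$ has at most $j-1$ letters $d$. So this family is $(w,0)$-lean.
Applying $\Sigma_U$ repeatedly proves the last assertion.
\end{proof}

\begin{proposition}\label{P_tight}
Let $w$ be a word of degree $n\ge1$ as in {\em(\ref{word})}, and let
$0\le p\le n-1$. Assume that $p\le m$, or that $p=m+1$ and none of
$\alpha_1,\ldots,\alpha_m$ equals $1$. Put $\sigma=\max(m-p,0)$. Then there is
a $(w,\sigma)$-lean family of dimension $n$ and type $p$ that is tight for $w$.
If $m\ge1$ and $1\le p\le n-2$, it can be obtained by applying $\Gamma$ to
another family.
\end{proposition}
\begin{proof}
We use induction on $m$. For $m=0$ take $E(n,p)$. Let $m\ge1$ and $q=n-1-p$.
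Write $w=w'dc^\alpha$, where $\alpha=\alpha_m$ and $w'$ has degree
$k=n-2-\alpha$.

\smallskip
{\em Case 1: $p=0$ or $q=0$.} Take $E(n,p)$. Here $M$ is the disjoint union of
the boundaries of $g$ principal cells, so $\Psi_M=gc^n-(g-1)e^n$. Thus
$[w]\Phi_M=(g-1)\theta_0(w)$. Since $\theta_{n-1}(w)=0$, the family is tight.

\smallskip
{\em Case 2: $p>k$ and $q\ge1$.} Take $\Gamma E(n-2,p-1)$. It is lean by
Lemma~\ref{L_lean}, since $m\le p+\sigma$.

We claim that $q\ge k$. From $2(m-1)\le k<p\le m+1$ we get $k\le m\le2$.
The claim is clear for $k\le1$. If $k=2$, then $m=2$, $p=3$ and $q=\alpha$,
and $\alpha\ne1$ by hypothesis.

So in $E(n-2,p-1)$ the set $U$ has no cells of dimension at most $k$. The set
$V$ has such cells only if $q=k$, and then they are its $g$ principal cells.
By (\ref{cover}), $[w]\Phi_{\widehat M}/(Lg)$ tends to $1$ if $q=k$ and
$w'=c^k$, and to $0$ otherwise. This limit is $\theta_p(w)+\theta_q(w)$, by the
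remarks after (\ref{theta}).

\smallskip
{\em Case 3: $1\le p\le k$.} The pair $(w',p-1)$ satisfies the hypotheses,
with the same $\sigma$. Let $S_0$, with parts $M_0$, $U_0$, $V_0$, be the
family given by induction. Its cells have dimension at most $k$, so it is also
$(w,\sigma)$-lean. Put $S=\Sigma_U^{\,\alpha}S_0$, with parts $M$, $U$, $V$.
By Lemma~\ref{L_lean}, both $S$ and $\Gamma S$ are $(w,\sigma)$-lean. We show
that $\Gamma S$ is tight by evaluating the two terms of (\ref{cover}).

The cells of $U$ of dimension at most $k$ are those of $U_0$. Apply
Lemma~\ref{L_side} to $S_0$, where $t=(-1)^{k-p}g+o(g)$. By the tightness of
$S_0$ and by (\ref{theta}),
\begin{align*}
[w']\Upsilon(\Psi^{k+1}(U))
&=g\left(\theta_{p-1}(w')+\theta_{k-p}(w')+(-1)^{k-p}\varepsilon(w')\right)+o(g)\\
&=g\,\theta_p(w)+o(g).
\end{align*}
If $\alpha=0$, then $V=V_0$ and $q=k+1-p$. The same computation gives
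$[w']\Upsilon(\Psi^{k+1}(V))=g\,\theta_q(w)+o(g)$, and we are done.

Suppose that $\alpha\ge1$. The hypothesis on $p$ then gives
\begin{equation}\label{room}
\max(m,p)-\alpha<m .
\end{equation}
Hence $m+\alpha(I)\le n-m-\alpha\le q$ for all $I$, and so $\theta_q(w)=0$.
On the other hand, $\Upsilon(\Psi^{k+1}(V))$ is a sum of terms $\Psi_yQ_y$,
where $y\in V$ and $Q_y$ is a $cd$-polynomial of degree $k-\dim y$.
In $S$ we have $h(y)=\dim y-q$. If $w'$ occurred in one of these terms, then
leanness would give
\[
m-1\le h(y)+\sigma+(k-\dim y)=k-q+\sigma=\max(m,p)-\alpha-1,
\]
contrary to (\ref{room}). So the second term of (\ref{cover}) vanishes, and
$\Gamma S$ is tight.
\end{proof}

\begin{theorem}\label{T_sharp}
Let $w$ be a word of degree $n$ as in {\em(\ref{word})}, with $m\ge1$. Let $p$
and $q$ be positive integers with $p+q=n-1$. Assume one of the following:
\begin{enumerate}
\item $p\le m$;
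\item $p=m+1$, and none of $\alpha_1,\ldots,\alpha_m$ equals $1$;
\item $m=1$.
\end{enumerate}
Then there are regular CW decompositions of connected closed orientable
$(n-1)$-manifolds, and numbers $g\to\infty$, such that
\[
\beta_j=g\,(\delta_{jp}+\delta_{jq})+o(g),\qquad
[w]\Phi=g\,(\theta_p(w)+\theta_q(w))+o(g).
\]
For $p=1$, one sequence serves for all words $w$. In case 3, one sequence
serves for all words with $m=1$, and it has $\beta_j+o(g)$ cells of each
dimension $j$.
\end{theorem}
\begin{proof}
Cases 1 and 2 follow from Proposition~\ref{P_tight} and (\ref{betti}). For
$p=1$ the proof of the proposition produces $\Gamma E(n-2,0)$, whatever $w$ is.

For case 3 take $\Gamma E(n-2,p-1)$, and now let $g$ denote its size. The
manifold has $g$ copies of principal cells of dimension $p$, another $g$ of
dimension $q$, and $o(g)$ other cells. So $f_{j+1}=\beta_j+o(g)$. By
(\ref{oned}), $x_k=\sum_{j\le k}(-1)^{k-j}\beta_j+o(g)$, as required.
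\end{proof}

\section{Signs and cones}

In this section a {\em manifold} is a regular CW decomposition of a connected
closed $(n-1)$-manifold. We take $K={\bf F}_2$, so that $\beta_0=0$ and
$\beta_j=\beta_{n-1-j}$ for $1\le j\le n-2$. We use a result of Stanley
\cite{Stanley}: every $cd$-word is a limit of positive multiples of
$cd$-indices of regular CW spheres.

Let $n$ be even. For $1\le p<n/2$ put
\[
\Theta_p=\sum_w\left(\theta_p(w)+\theta_{n-1-p}(w)\right)w ,
\]
summed over the words of degree $n$. Since $n-1$ is odd, the terms with
$m+\alpha(I)\ge n-p$ cancel, and
\begin{equation}\label{Theta}
[w]\Theta_p=\sum_{I:\ p<m+\alpha(I)<n-p}(-1)^{m+\alpha(I)-p-1}.
\end{equation}
Theorem~\ref{T_lower} becomes the coefficientwise inequality
\begin{equation}\label{odd}
\Psi_P\ \ge\ c^n+\sum_{1\le p<n/2}\beta_p\,\Theta_p .
\end{equation}
The same cancellation shows that $u_i=u_{n-i}$ for $0<i<n$. So Karu's
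conclusion $\Psi_P\ge0$ persists whenever
$\beta_1\le\beta_2\le\cdots\le\beta_{n/2-1}$. This applies, for instance, to
every regular cell decomposition of an odd-dimensional torus.

The next theorem is the analogue for manifolds of Bayer's theorem
\cite{Bayer-signs} on Eulerian posets.

\begin{theorem}\label{T_signs}
Let $n$ be even, and let $w=c^{\alpha_0}d\cdots d\,c^{\alpha_m}$ have degree
$n$. The coefficient of $w$ is nonnegative for every manifold of dimension
$n-1$ if
\begin{enumerate}
\item some $\alpha_l$ equals $1$, or
\item $m\le2$ and at most one $\alpha_l$ is nonzero.
\end{enumerate}
For every other word the coefficient is unbounded below, even on orientable
manifolds.
\end{theorem}
\begin{proof}
Passing to the dual poset reverses all $cd$-words. So case 1 follows from
Corollary~\ref{C_one}. In case 2 the words, up to reversal, are $c^n$,
$dc^{n-2}$, $d^2c^{n-4}$ and $dc^{n-4}d$. Their lower bounds in
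Theorem~\ref{T_lower} are $1$, $0$, $4\beta_1$ and $4\beta_1$.

For each remaining word we find a value of $p<n/2$ that is allowed in
Theorem~\ref{T_sharp} and has $[w]\Theta_p<0$. Note that
$\alpha_0+\cdots+\alpha_m=n-2m$.

Suppose that all $\alpha_l$ are even and $m\ge3$. Take $p=m-2$. Every set $I$
contributes $-1$ to (\ref{Theta}).

Suppose that all $\alpha_l$ are even and at least two are nonzero. Take $p=m$.
The sets with $0<\alpha(I)<n-2m$ contribute $-1$, and the others contribute
nothing. One such set is $\{l\}$, where $\alpha_l$ is the first nonzero
exponent.

Finally, suppose that some $\alpha_l$ is odd and none equals $1$. At least two
exponents are then odd, so one of $\alpha_0,\ldots,\alpha_{m-1}$ is odd and
$\sum_I(-1)^{\alpha(I)}=0$. Take $p=m+1$. Then (\ref{Theta}) is the part of
this sum with $2\le\alpha(I)\le n-2m-2$. The values $1$ and $n-2m-1$ do not
occur, because no exponent equals $1$. So each omitted term is $+1$, and the
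term with $I=\emptyset$ is omitted. Hence $[w]\Theta_p<0$.
\end{proof}

We turn to complete systems of inequalities, starting with face numbers.
Here $n$ may have either parity.

\begin{theorem}
Let $n\ge3$. Every affine inequality among the face numbers and Betti numbers
of $(n-1)$-dimensional manifolds follows from the Euler relation, Poincar\'e
duality, the conditions $\beta_0=0$ and $\beta_j\ge0$, and the inequalities of
Theorem~\ref{T_lower} for the words with one $d$.
\end{theorem}
\begin{proof}
For $0\le k\le n-2$, let $r_k$ be the rank of the boundary map from
$(k+1)$-cells to $k$-cells. With $r_{-1}=1$ and $r_{n-1}=0$ we have
$f_{k+1}=\beta_k+r_k+r_{k-1}$. By (\ref{oned}), the inequality for
$c^kdc^{n-2-k}$ says that $r_k\ge1$. So the stated conditions define a
translated orthant, with coordinates $r_k-1$ for $0\le k\le n-2$ and $\beta_p$
for $1\le p\le(n-1)/2$.

Its apex is attained by the sphere with two cells in each dimension. The
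direction of $r_k$ is approached by Stanley's spheres for the word
$c^kdc^{n-2-k}$. The direction of $\beta_p$ is approached by the manifolds in
case 3 of Theorem~\ref{T_sharp}. Hence the orthant is the closed convex hull of
the vectors in question.
\end{proof}

For $n$ even, let ${\cal M}_{n+1}$ be the closed convex cone generated by the
$cd$-indices of all manifolds of dimension $n-1$. It is linearly equivalent to
their closed cone of flag vectors.

\begin{theorem}
Let $n\ge4$ be even. The cone ${\cal M}_{n+1}$ contains $\Theta_1$ and all
$cd$-words of degree $n$. It is contained in the cone generated by these words
and the polynomials $\Theta_p$ with $1\le p\le n/2-2$. In particular,
${\cal M}_5$ is generated by the words of degree four, and ${\cal M}_7$ is
generated by the thirteen words of degree six together with
\[
\Theta_1=cdc^3-c^2dc^2+c^3dc+4d^2c^2+4dc^2d+4c^2d^2-8d^3 .
\]
\end{theorem}
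\begin{proof}
The first assertion follows from Stanley's result and from the case $p=1$ of
Theorem~\ref{T_sharp}. The second follows from (\ref{odd}), because
$\Theta_{n/2-1}$ has nonnegative coefficients by (\ref{Theta}). The displayed
polynomial is obtained from (\ref{Theta}) with $n=6$.
\end{proof}

Eliminating the multiplier of $\Theta_1$ gives a complete list of twenty-one
inequalities for the flag vectors of $5$-manifolds. Write $[w]$ for the
coefficient of $w$. The six words that do not occur in $\Theta_1$ have
nonnegative coefficients, and
\[
\max\left\{0,\ -[c^2dc^2],\ -\tfrac18[d^3]\right\}\le
\min\left\{[cdc^3],\ [c^3dc],\ \tfrac14[d^2c^2],\ \tfrac14[dc^2d],\
\tfrac14[c^2d^2]\right\}.
\]
For $p\ge2$ the manifolds of Theorem~\ref{T_sharp} depend on the word $w$, so
they do not show that $\Theta_p$ lies in ${\cal M}_{n+1}$. The exact cone for
$n\ge8$ remains to be found.

\end{document}
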